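\documentclass[10pt]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbf P^1}
\DeclareMathOperator{\g}{g}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Solvable monodromy and exceptionality]{Rational Functions over Finite Fields with Solvable Monodromy: Classification and Exceptionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
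Let $k=\F_q$ have characteristic $p$. Outside an absolutely bounded range of degrees, we classify the separable $k$-indecomposable rational functions with solvable monodromy group. Either the Galois closure has genus at most one, or the function belongs geometrically to one of two explicit families of degree $s^2$, where $s$ is a power of $p$. One family consists of the Guralnick--M\"uller polynomials, and the other of Laurent polynomials obtained from Artin--Mumford curves. This settles Ritt's problem on inversion by radicals in positive characteristic and large degree. The list is unchanged if nonabelian composition factors of bounded order are allowed.

We deduce that there is an absolute constant $q_0$ such that, for $q>q_0$, every permutation rational function with solvable monodromy is exceptional, whatever its degree. For an arbitrary rational function the threshold can be chosen in terms of the largest nonabelian composition factor alone. For affine monodromy of degree $n$ with unrestricted composition factors, we replace the threshold $q>4n^4$ given by the Weil bound with $q\geqslant12n$, which is optimal up to the constant.
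\end{abstract}

\maketitle

\section{Introduction}

Let $k=\F_q$ have characteristic $p$, let $\bar k$ be an algebraic closure, and put $k_r=\F_{q^r}$. For a separable $f\in k(X)$ of degree $n>1$, let $A_f$ and $G_f$ be the Galois groups of $f(X)-t$ over $k(t)$ and $\bar k(t)$. These are the \emph{arithmetic} and \emph{geometric monodromy groups}. Let $C_f$ be the smooth projective curve over $\bar k$ attached to the splitting field. We call it the \emph{Galois closure} of $f$.

The function $f$ is \emph{$k$-indecomposable} if it is not a composite of two functions in $k(X)$ of smaller degree, or equivalently if $A_f$ is primitive. Two functions are \emph{$\bar k$-M\"obius equivalent} if they differ by composition on both sides with elements of $\PGL_2(\bar k)$. We call $f$ \emph{exceptional over $k$} if it permutes $\PP(k_r)$ for infinitely many $r$.

An exceptional function permutes $\PP(k)$. The converse follows from the Weil bound when $q>4n^4$ \cite[Theorems~1 and~2]{GTZ07}, and it can fail for smaller $q$. Fan \cite{FanG1,FanG0} proved the converse for every $q$ and $n$ when $C_f$ has genus at most one. This raises the question of what the failure really depends on. We show that the size of the field is constrained not by the degree or the genus, but by the following invariant.

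\begin{definition}[Largest simple factor]
Let $b(f)$ be the largest order of a nonabelian composition factor of $G_f$. Put $b(f)=1$ if $G_f$ is solvable.
\end{definition}

Our first main result classifies the indecomposable functions whose degree is large in terms of $b(f)$. Let $D_j$ be the Dickson polynomial, defined by $D_j(u+v,uv)=u^j+v^j$.

\begin{definition}[The two dihedral families]
For a power $s\geqslant5$ of $p$ and $a\in\bar k^\times$, put $T=X^s-X-a$ and
\[
 f^+_{s,a}=\frac{T^s+X\,D_{s-1}(T,aX)}{X^s},
 \qquad
 f^-_{s,a}=\frac{aT^s+D_{s+1}(T,aX)}{X^s}.
\]
\end{definition}

By Proposition~\ref{prop:families}, both functions are $\bar k$-indecomposable of degree $s^2$ and have the following invariants. Here $\operatorname{Dih}_{2d}$ is dihedral of order $2d$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
 f&G_f&\text{genus of }C_f&\text{pole orders}\\ \hline
 f^+_{s,a}&\F_s^2\rtimes\operatorname{Dih}_{2(s-1)}&(s-1)^2&s,\ s(s-1)\\
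 f^-_{s,a}&\F_{s^2}\rtimes\operatorname{Dih}_{2(s+1)}&s^2-1&s^2
\end{array}
\end{equation}

\begin{theorem}[Classification]\label{thm:classification}
For every $B\geqslant1$ there is an effectively computable $N(B)$, independent of the field, with the following property. Let $k$ be finite or algebraically closed, of characteristic $p>0$. Let $f\in k(X)$ be separable and $k$-indecomposable, with $b(f)\leqslant B$ and $\deg f>N(B)$. Then exactly one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $C_f$ has genus at most one;
\item[\textup{(ii)}] $f$ is $\bar k$-M\"obius equivalent to some $f^+_{s,a}$;
\item[\textup{(iii)}] $f$ is $\bar k$-M\"obius equivalent to some $f^-_{s,a}$.
\end{enumerate}
\end{theorem}

The theorem has no hypothesis of exceptionality, tameness or total ramification. Over finite fields, the functions in (i) are described in \cite{FanG1,FanG0}. The group $G_f$ is solvable exactly when $f$ can be inverted by radicals and roots of Artin--Schreier equations, and this property can be checked on indecomposable factors. The case $B=1$ therefore describes all such functions up to factors of bounded degree.

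\begin{theorem}[Permutation--exceptionality equivalence in every degree]\label{thm:permutation}
Let $k=\F_q$, and let $f\in k(X)$ be separable with $b(f)\leqslant B$.
\begin{enumerate}
\item[\textup{(i)}] Suppose that $q\geqslant7$, that $f$ is $k$-indecomposable, and that $\deg f>N(B)$. Then $f$ permutes $\PP(k)$ if and only if it is exceptional over $k$.
\item[\textup{(ii)}] With no condition on the degree or decomposability of $f$, whenever $q^r>4N(B)^4$ one has
\[
 f\text{ permutes }\PP(k_r)
 \Longleftrightarrow
 f\text{ is exceptional over }k_r.
\]
\end{enumerate}
\end{theorem}

In particular, over all the fields $\F_q$ with $q\geqslant7$ taken together, only finitely many indecomposable permutation rational functions with solvable monodromy fail to be exceptional. The threshold in (ii) must grow with $B$ (Example~\ref{ex:linear}), and (i) is false for $q=2$ (Example~\ref{ex:two}).

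We say that $f$ has \emph{affine monodromy} if $G_f$ contains a regular elementary abelian normal subgroup of $A_f$. For such functions there is also an explicit threshold that does not involve $b(f)$.

\begin{theorem}[Linear threshold for affine monodromy]\label{thm:affine}
Let $f\in\F_q(X)$ be separable of degree $n$ with affine monodromy. If $q\geqslant12n$ and $f$ permutes $\PP(\F_q)$, then $f$ is exceptional. On the other hand, for every $q$ there is a nonexceptional permutation rational function over $\F_q$ with affine monodromy and degree $pq$.
\end{theorem}

The classification problem goes back to Ritt \cite{Rit22}, who determined the complex polynomials, and the complex rational functions of prime degree, that are invertible by radicals. By work of Guralnick--Thompson \cite{GT90} and Neubauer \cite{Neu92}, an indecomposable complex rational function of large degree with solvable monodromy has Galois closure of genus at most one. Burda--Khovanskii \cite{BK16} treated complex polynomials when equations of bounded degree are also allowed. Fixed point ratios were applied to the wild Riemann--Hurwitz formula by Guralnick \cite{Gur03}. Comparing the genera of different quotients of one Galois closure is an established method in this subject; see \cite{Gur03,NZ24}.

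In characteristic $p$, the closest earlier results concern polynomials. Up to coordinates, the $f^-_{s,a}$ are the polynomials found for odd $p$ by Guralnick--M\"uller \cite{GM97}. The introduction of \cite{GZ10} reports further joint work of these authors with Zieve. Fan \cite{FanEP} and Li \cite{Li26} recently completed the classification of exceptional polynomials by analysing polynomials of $p$-power degree with affine monodromy. Our Lemma~\ref{lem:character} is the equality of genera in \cite[\S4.2]{Li26}, stated for any prime and given a different proof. The later steps of Li's argument use the totally ramified point at infinity, which a rational function need not have. The Galois closure of $f^+_{s,a}$ is the Artin--Mumford curve, whose automorphisms are classical; see \cite{VM80}.

What is new here is the completeness of the list for arbitrary rational functions, together with the two permutation theorems. The main tool is Proposition~\ref{prop:support}. When the monodromy action is built from many coordinates, it shows that every curve recording only a few of them has genus at most one. Such a curve still carries a large automorphism group, and this is very restrictive. The argument needs neither a description of the wild inertia groups nor the classification of finite simple groups.

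Section~\ref{sec:genus} proves this genus estimate and bounds the degree in the nonaffine case. Section~\ref{sec:affine} reduces the affine case to a cyclic or dihedral point stabilizer. Section~\ref{sec:families} constructs the two families and proves Theorem~\ref{thm:classification}. Section~\ref{sec:permutation} proves the permutation theorems, and Section~\ref{sec:examples} gives the examples.

\section{Fixed points and the genera of quotient curves}\label{sec:genus}

In Sections~\ref{sec:genus}--\ref{sec:families}, the field $k$ is finite or algebraically closed, of characteristic $p>0$. Curves are smooth, projective and connected over $\bar k$, and $\g$ denotes the genus. We fix a separable $f$ of degree $n>1$ and write $A,G,C$ for $A_f,G_f,C_f$.

We assume that $b(f)\leqslant B$ and, without loss of generality, that $B\geqslant3$ is an integer. Since $A/G$ is cyclic, every nonabelian composition factor of a section of $A$ has order at most $B$.

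\subsection{Automorphisms of curves}

We use the following known facts.

\begin{lemma}[Standard facts]\label{lem:standard}
\leavevmode
\begin{enumerate}
\item[(a)] A finite $p$-subgroup of $\PGL_2(\bar k)$ is conjugate to a group of translations. Any other finite abelian subgroup of order greater than $4$ is conjugate to a group $\mu_d$ of multiplications by roots of unity. If $p\geqslant5$ divides the order of a finite subgroup $S$ with $O_p(S)=1$, then $S\cong\PSL_2(p^e)$ or $\PGL_2(p^e)$ for some $e$ \cite{VM80}.
\item[(b)] In a finite automorphism group of a genus-one curve, the translations form an abelian normal subgroup with at most two generators. The quotient by this subgroup, and each point stabilizer, embeds in a group of order dividing $24$ with a unique involution \cite[Chap.~III and Appendix~A]{Sil09}.
\item[(c)] An abelian automorphism group of a curve of genus $g\geqslant2$ has order at most $4g+4\leqslant6(2g-2)$ \cite{Nak87}.
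\item[(d)] The genus of an elementary abelian $p$-cover of $\PP$ is the sum of the genera of its subcovers of degree $p$ \cite{GS91}. If $\phi\in\bar k(u)$ has exactly $j\geqslant1$ poles, all simple, then $z^p-z=\phi$ has genus $(p-1)(j-1)$.
\end{enumerate}
\end{lemma}

By (a), a Galois cover of degree $p$ between rational curves has the form $z^p-z=u$ for a suitable coordinate $u$ on the target.

\subsection{Ramification weights}

Let $1\ne\gamma\in G$. If $\gamma$ fixes $P\in C$, put $i_P(\gamma)=\operatorname{ord}_P(\gamma\pi-\pi)$, where $\pi$ is a local parameter at $P$. Otherwise put $i_P(\gamma)=0$. Define
\[
 \omega(\gamma)=\frac1{|G|}\sum_{P\in C}i_P(\gamma),
 \qquad \omega(1)=0,
 \qquad \omega(S)=\sum_{\gamma\in S}\omega(\gamma)\quad(S\subseteq G).
\]
Every element of $A$ extends to a semilinear automorphism of $\bar k(C)$, so $\omega$ is invariant under conjugation by $A$. Let $\fpr(\gamma)$ be the proportion of the $n$ sheets fixed by $\gamma$.

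\begin{lemma}[Riemann--Hurwitz with weights]
For every subgroup $K\leqslant G$,
\begin{equation}\label{eq:RH}
 \omega(G\setminus K)=2+\frac{2\g(C/K)-2}{[G:K]}.
\end{equation}
Moreover,
\begin{equation}\label{eq:RHf}
 \sum_{\gamma\in G}\omega(\gamma)\bigl(1-\fpr(\gamma)\bigr)=2-\frac2n.
\end{equation}
\end{lemma}

\begin{proof}
Riemann--Hurwitz and Hilbert's different formula for $C\to C/K$ give
\[
 \frac{2\g(C)-2}{|G|}=\frac{2\g(C/K)-2}{[G:K]}+\omega(K).
\]
Comparing this with the case $K=G$ gives \eqref{eq:RH}. The quotient of $C$ by each of the $n$ point stabilizers is rational, and averaging \eqref{eq:RH} over them gives \eqref{eq:RHf}.
\end{proof}

\begin{proposition}[Quotients recording few coordinates]\label{prop:support}
Let $A$ act transitively on $\{1,\dots,m\}$. Let $K_1,\dots,K_m$ be subgroups of $G$ of index at most $D$, with $\alpha K_i\alpha^{-1}=K_{\alpha(i)}$ for all $\alpha\in A$. Put $\sigma(\gamma)=|\{i:\gamma\notin K_i\}|$, and suppose that for some $0<\rho<1$,
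\[
 \fpr(\gamma)\leqslant\rho^{\sigma(\gamma)}\qquad\text{for all }\gamma\in G.
\]
Let $j\geqslant1$ satisfy $\rho^{-m/j}\geqslant2D^j$. Then for every set $J$ of at most $j$ indices, the quotient of $C$ by $K_J=\bigcap_{i\in J}K_i$ has genus at most one.
\end{proposition}

\begin{proof}
Fix $\gamma\in G$. By transitivity, the proportion of $\alpha\in A$ with $\gamma\notin K_{\alpha(J)}$ is at most $\min\{1,j\sigma(\gamma)/m\}$. Put $\delta=\rho^{m/j}$. The function $x\mapsto1-\rho^x$ is concave and increasing, so
\[
 (1-\delta)\min\{1,j\sigma(\gamma)/m\}
 \leqslant1-\rho^{\sigma(\gamma)}\leqslant1-\fpr(\gamma).
\]
Multiply by $\omega(\gamma)$ and sum over $\gamma$. Since $\omega(G\setminus K_{\alpha(J)})$ does not depend on $\alpha$, equation \eqref{eq:RHf} yields $(1-\delta)\,\omega(G\setminus K_J)<2$. By \eqref{eq:RH},
\[
 \g(C/K_J)-1<[G:K_J]\,\frac{\delta}{1-\delta}
 \leqslant\frac{D^j}{2D^j-1}\leqslant1.\qedhere
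\]
\end{proof}

\subsection{The nonaffine case}

\begin{proposition}[Nonaffine functions have bounded degree]\label{prop:nonaffine}
If $f$ is $k$-indecomposable and does not have affine monodromy, then $n$ is bounded in terms of $B$.
\end{proposition}

\begin{proof}
Choose a minimal normal subgroup $S$ of $A$ inside $G$. It is transitive because $A$ is primitive, and it is nonabelian by hypothesis. Thus $S=S_1\times\dots\times S_m$, where the $S_i$ are simple of order at most $B$. Since $n\leqslant B^m$, it suffices to bound $m$. Let $K_i$ be the centralizer of $S_i$ in $G$, so that $[G:K_i]\leqslant m\,B!$.

Suppose that $\gamma\in G$ fixes a sheet, and let $R$ be the stabilizer of this sheet in $S$. Then $\fpr(\gamma)$ is the probability that
\[
 c(x)=x^{-1}\gamma x\gamma^{-1}
\]
lies in $R$, for uniformly random $x\in S$.

The stabilizer of the sheet in $A$ normalizes $R$ and permutes the $S_i$ transitively. Hence $R$ contains no $S_i$, and its projections to the $S_i$ are either all proper or all surjective. In the first case put $I_i=\{i\}$. In the second case $R$ is a product of diagonal subgroups, over a partition of the indices into parts of size at least two. Order each part cyclically, and let $I_i$ consist of $i$ and its successor. Let $\pi_i$ be the projection onto the factors indexed by $I_i$. In both cases $\pi_i(R)$ does not contain $S_i$.

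Let $\mathcal E_i$ be the event $\pi_i(c(x))\in\pi_i(R)$. It depends on at most four coordinates of $x$, and each coordinate affects at most four of these events. The elements $c(x)$ generate the normal subgroup $[S,\gamma]$ of $S$. If $\gamma\notin K_i$, this subgroup projects nontrivially to $S_i$ and therefore contains $S_i$. In that case $\mathcal E_i$ is not certain, so its probability is at most $1-B^{-4}$.

Among these $\sigma(\gamma)$ events we can choose at least $\sigma(\gamma)/16$ that depend on disjoint sets of coordinates. Therefore
\[
 \fpr(\gamma)\leqslant\rho^{\sigma(\gamma)},
 \qquad\rho=(1-B^{-4})^{1/16}.
\]
The same inequality is trivial if $\gamma$ fixes no sheet.

For large $m$, Proposition~\ref{prop:support} with $j=2$ shows that $C/(K_1\cap K_2)$ has genus at most one. The group $S_1\times S_2$ centralizes $K_1\cap K_2$ and meets it trivially, so it acts faithfully on this curve. This is impossible. In genus one every finite automorphism group is solvable, and in $\PGL_2(\bar k)$ every nonidentity element has solvable centralizer.
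\end{proof}

\section{Affine monodromy and the translation quotient}\label{sec:affine}

Suppose now that $f$ has affine monodromy. Identify the sheets with an $\F_\ell$-vector space $V$, where $\ell$ is prime, and write
\[
 A=V\rtimes A_0,\qquad G=V\rtimes H,\qquad
 M=\operatorname{Hom}(V,\F_\ell),\qquad Y=C/V.
\]
The group $H$ acts faithfully on $Y$.

\subsection{The curves attached to characters}

For $0\ne\chi\in M$, let $H_\chi$ be its stabilizer in $H$, and put
\[
 Y_\chi=C/(V\rtimes H_\chi),\qquad Z_\chi=C/(\ker\chi\rtimes H_\chi).
\]
The cover $Z_\chi\to Y_\chi$ is cyclic of degree $\ell$, and its pullback to $Y$ is $C/\ker\chi\to Y$.

\begin{lemma}[{Equality of genera; compare \cite[\S4.2]{Li26}}]\label{lem:character}
For every nonzero $\chi\in M$, one has $\g(Z_\chi)=\g(Y_\chi)\leqslant1$.
\end{lemma}

\begin{proof}
Let $\gamma\in G$ act by $v\mapsto hv+v_0$. Exactly $|M^h|=|V^h|$ characters $\chi\in M$ are fixed by $h$. If $\gamma$ has a fixed point, then it has $|V^h|$ of them, and all these characters vanish at $v_0$. Otherwise a proportion $1/\ell$ of these characters vanish at $v_0$. In both cases
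\[
 \sum_{\chi\ne0}\Bigl(\ell\cdot\mathbf 1[\gamma\notin\ker\chi\rtimes H_\chi]
 -\mathbf 1[\gamma\notin V\rtimes H_\chi]\Bigr)
 =(\ell-1)\,n\bigl(1-\fpr(\gamma)\bigr).
\]
Multiply by $\omega(\gamma)$, sum over $\gamma$, and apply \eqref{eq:RH} and \eqref{eq:RHf}. After cancelling $2(\ell-1)(n-1)$ from both sides, we obtain
\[
 \sum_{\chi\ne0}\frac{\g(Z_\chi)-\g(Y_\chi)}{[H:H_\chi]}=0.
\]
Every term is nonnegative and hence zero. By Riemann--Hurwitz, a cover of degree $\ell>1$ between curves of equal genus exists only in genus at most one.
\end{proof}

\subsection{Primitive linear groups}

The next lemma is a routine consequence of the structure theory of primitive linear groups. We include a proof because uniformity in $\ell$ matters.

\begin{lemma}\label{lem:linear}
Let $W$ be an $\F_\ell$-space with $w$ elements. Let $L\leqslant\GL(W)$ be irreducible and primitive, with all nonabelian composition factors of order at most $B$. Put $\varepsilon=1/(4\log_2B)$.
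\begin{enumerate}
\item[(a)] The group $L$ has a cyclic normal subgroup $U$ with $|U|<w$ and $[L:U]=O_{B,\eta}(w^\eta)$ for every $\eta>0$.
\item[(b)] Every nonidentity element of $L$ fixes at most $w^{1-\varepsilon}$ vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
By Clifford's theorem, $W$ is homogeneous under every normal subgroup of $L$. Let $U$ be maximal among the abelian normal subgroups. Then $F=\F_\ell[U]$ is a field, so $U$ is cyclic. The centralizer $L_0$ of $U$ in $L$ lies in $\GL_d(F)$, where $|F|^d=w$. Both $d$ and $[L:L_0]$ are at most $\log_2w$.

Write the generalized Fitting subgroup of $L_0$ as a central product $E=E_0E_1\cdots E_h$, where $E_0$ is the Fitting subgroup and the other factors are quasisimple. Maximality of $U$ gives $Z(E)=Z(E_0)=U$, so the centralizer of $E$ in $L_0$ is $U$. The group $E_0$ has class at most two. Otherwise the penultimate nontrivial term of its lower central series would be abelian, characteristic and noncentral, contrary to the maximality of $U$.

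By homogeneity, an irreducible $E$-constituent of $W\otimes_F\bar F$ is faithful. It is a tensor product of irreducible representations of the $E_i$, so $[E_0:U]^{1/2}\,2^h\leqslant d$. Hence
\[
 e:=[E:U]\leqslant d^2B^{\log_2d}.
\]
The group $E/U$ has at most $e^{\log_2e}$ automorphisms. The automorphisms of $E$ that are trivial on both $U$ and $E/U$ correspond to homomorphisms $E/U\to U$, and there are at most $e$ of these. Thus $[L:U]\leqslant e^{1+\log_2e}\log_2w$, which proves (a).

For (b), let $\nu(x)=\operatorname{codim}W^x/\dim W$. This function is subadditive and invariant under conjugation, so $\nu([x,x'])\leqslant2\nu(x)$. It equals $1$ on $U\setminus\{1\}$. If $x\notin L_0$, then some commutator of $x$ lies in $U\setminus\{1\}$.

If $x\in L_0\setminus U$, then some commutator of $x$ is a nonidentity element of $E$. If that element is not in $U$, a second commutator, taken with an element of some $E_i$, is either in $U\setminus\{1\}$ or a noncentral element $x'$ of a quasisimple factor $E_i$. In the latter case at most $\log_2B$ conjugates of $x'$ generate $E_i$. Homogeneity under $E$ gives $W^{E_i}=0$, so $\nu(x')\geqslant1/\log_2B$. In all cases $\nu(x)\geqslant\varepsilon$.
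\end{proof}

For the rest of this section $f$ is $k$-indecomposable. Then $A_0$ is irreducible on $V$ and on $M$, and consequently $O_\ell(H)=1$. Choose a decomposition
\[
 V=V_1\oplus\dots\oplus V_m
\]
into nonzero subspaces permuted by $A_0$, with $m$ maximal. The group $A_0$ permutes the summands transitively, and the stabilizer of $V_1$ induces on it a group $L$ as in Lemma~\ref{lem:linear}. Put $w=|V_1|$, so that $n=w^m$.

Let $K_i$ be the group of $\gamma\in G$ that leave the $i$th coordinate of every vector unchanged. By Lemma~\ref{lem:linear}(a), there is $c=c(B)$ with
\[
 [G:K_i]\leqslant mw|L|\leqslant mw^c.
\]
The ratio $\fpr(\gamma)$ is a product over the cycles of $\gamma$ on the indices. A cycle of length $\lambda\geqslant2$ contributes at most $w^{1-\lambda}\leqslant w^{-\lambda/2}$. A fixed index $i$ with $\gamma\notin K_i$ contributes at most $w^{-\varepsilon}$. Therefore
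\begin{equation}\label{eq:fpr}
 \fpr(\gamma)\leqslant w^{-\varepsilon\sigma(\gamma)}.
\end{equation}

Choose $m_0=m_0(B)\geqslant2B$ so that $w^{\varepsilon m/(2B)}\geqslant2(mw^c)^{2B}$ for all $m\geqslant m_0$ and all $w\geqslant2$.

\subsection{Many summands}

\begin{proposition}\label{prop:many}
If $m\geqslant m_0$, then $\ell=p$ and $C$ is rational.
\end{proposition}

\begin{proof}
For a set $J$ of indices, put $V_J=\bigoplus_{i\in J}V_i$ and $C_J=C/K_J$. Let $H_J$ be the stabilizer of $J$ in $H$, and let $H_{(J)}$ be the kernel of its action on $V_J$. Then $K_J=V_{J^c}\rtimes H_{(J)}$, and $V_J\rtimes(H_J/H_{(J)})$ acts faithfully on $C_J$.

\smallskip
\emph{Step 1: the curves $C_J$.}
Let $4\leqslant|J|\leqslant2B$. Proposition~\ref{prop:support} and \eqref{eq:fpr} give $\g(C_J)\leqslant1$. The group $V_J$ has rank at least four. By Lemma~\ref{lem:standard}(a),(b), it follows that $\ell=p$, that $C_J$ is rational, and that $V_J$ acts on it by translations of a coordinate.

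The group $H_J$ normalizes these translations, so it acts by affine maps of the same coordinate. Thus it acts on $V_J\subset\bar k$ by scalars. In particular,
\begin{equation}\label{eq:scalar}
 \text{an element of $H_J$ that fixes a nonzero vector of $V_J$ is trivial on $V_J$.}
\end{equation}

Let $1\ne h\in H$, and suppose that all cycles of $h$ on the indices have length at most $B$. We claim that $V^h=0$. Otherwise $h$ fixes a nonzero vector supported on one cycle, and it acts nontrivially on the summands of some cycle. These cycles lie in an $h$-stable set $J$ with $4\leqslant|J|\leqslant2B$, which contradicts \eqref{eq:scalar}.

\smallskip
\emph{Step 2: the order of $H$ is prime to $p$.}
An element of order $p$ has a nonzero fixed vector. Step~1 therefore gives the assertion when $p\leqslant B$, and we may assume that $p>B$.

By Step~1, the only possible involution in $H$ is $-1$. A Sylow $2$-subgroup of $H$ is thus cyclic or generalized quaternion, and all its sections have at most two generators. Let $R$ be the solvable radical of $H$. A nonabelian simple group has a noncyclic Sylow $2$-subgroup, by the odd order theorem and Burnside's transfer theorem. Hence the socle of $H/R$ is trivial or simple. Since $H/R$ acts faithfully on its socle, every prime divisor of $[H:R]$ is at most $B$.

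For any solvable permutation group there is a subset whose setwise stabilizer is a $\{2,3\}$-group \cite[Corollary~5.7]{MW93}. Choose such a subset $\Delta$ for the group induced by $R$ on the indices. Replacing $\Delta$ by its complement if necessary, we may take it nonempty. Choose $\chi\in M$ that is nonzero on $V_i$ exactly for $i\in\Delta$.

Suppose that $h\in H_\chi$ has prime order. Then $V^h\ne0$, so by Step~1 it has a cycle of length greater than $B$. Its order therefore exceeds $B$, and $h\in R$. As $h$ stabilizes $\Delta$ and $B\geqslant3$, it fixes every index, a contradiction. Thus $H_\chi=1$, and Lemma~\ref{lem:character} gives $\g(Y)\leqslant1$.

Now $H$ acts faithfully on $Y$, with $O_p(H)=1$ and $p\geqslant5$. It has no composition factor $\PSL_2(p^e)$, since $p>B$. Lemma~\ref{lem:standard}(a),(b) shows that $p\nmid|H|$.

\smallskip
\emph{Step 3: conclusion.}
Let $J=\{1,2,3,4\}$ and $J'=J\cup\{i\}$, where $i>4$. The curve $C'=C_{J'}/V_i$ is rational, and $V_J$ acts on it by translations. The natural map $\phi:C'\to C_J$ is $V_J$-equivariant of degree $e=[H_{(J)}:H_{(J')}]$, which is prime to $p$.

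The induced map $C'/V_J\to C_J/V_J$ is $Y/H_{(J')}\to Y/H_{(J)}$, and it is tame by Step~2. Comparing the $p$-parts of ramification indices shows that every point of $\phi^{-1}(\infty)$ is fixed by $V_J$, and so equals $\infty$. Hence $\phi$ is a polynomial. By equivariance, $\phi(z+\lambda)-\phi(z)$ is constant for some $\lambda\ne0$. This difference has degree $e-1$, so $e=1$. Since $i$ was arbitrary, $H_{(J)}=1$.

It follows that $Y=C_{J'}/V_{J'}$ is rational. Each $C_{J'}\to Y$ has a single branch point, which is the branch point of $C_J\to Y$. Let $u$ be a coordinate on $Y$ with its pole there. Every subcover of $C_{J'}\to Y$ of degree $p$ is rational, and so has the form $z^p-z=\alpha u$. These subcovers generate $\bar k(C)$. Hence every subcover of $C\to Y$ of degree $p$ has this form, and $\g(C)=0$ by Lemma~\ref{lem:standard}(d).
\end{proof}

\subsection{Few summands}

\begin{proposition}\label{prop:few}
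Suppose that $\g(C)\geqslant2$ and that $n$ is sufficiently large in terms of $B$. Then $\ell=p$, and $Y$ is rational with a coordinate $y$ such that:
\begin{enumerate}
\item[(a)] $C\to Y$ is unramified outside $y=0,\infty$;
\item[(b)] $H$ is either $\mu_d$ or the dihedral group generated by $\mu_d$ and $y\mapsto1/y$, where $d>8$;
\item[(c)] $\mu_d$ acts freely on $M\setminus\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:many} gives $m<m_0$, so $w$ is large. Transport the subgroup $U$ of Lemma~\ref{lem:linear} by $A_0$ to subgroups $U_i\leqslant\GL(V_i)$, and put $Q=H\cap\prod_iU_i$. This is an abelian normal subgroup of $A_0$, and
\[
 [H:Q]\leqslant m!\,[L:U]^m=O_B(w^{\varepsilon/2}).
\]
Every $\gamma\ne1$ has $\sigma(\gamma)\geqslant1$. Thus \eqref{eq:RHf} and \eqref{eq:fpr} give $(1-w^{-\varepsilon})\,\omega(G)<2$. By \eqref{eq:RH} with $K=1$,
\[
 \theta:=\frac{2\g(C)-2}{n|Q|}=[H:Q]\bigl(\omega(G)-2\bigr)
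 <\frac{2[H:Q]}{w^\varepsilon-1}.
\]
We take $n$ so large that $\theta<1/48$. Lemma~\ref{lem:standard}(c), applied to $V$ acting on $C$, gives $\theta\geqslant1/(6|Q|)$. Hence $|Q|>8$.

Let $\mathcal B\subset Y$ be the branch locus of $C\to Y$. It is $Q$-stable, and Riemann--Hurwitz gives
\begin{equation}\label{eq:theta}
 \theta|Q|\geqslant2\g(Y)-2+\tfrac12|\mathcal B|.
\end{equation}
If $\g(Y)\geqslant2$, then Lemma~\ref{lem:standard}(c), applied to $Q$ acting on $Y$, gives $\theta\geqslant1/6$. If $\g(Y)=1$, then $\mathcal B$ is nonempty because $\g(C)\geqslant2$. In that case $|\mathcal B|\geqslant|Q|/24$, and $\theta\geqslant1/48$. Therefore $Y$ is rational.

Now \eqref{eq:theta} gives $|\mathcal B|<4+|Q|/24<|Q|$, so every point of $\mathcal B$ has a nontrivial stabilizer in $Q$. By Lemma~\ref{lem:standard}(a) there are at most two such points. A tame cover of $\PP$ with at most two branch points is rational, so $\ell=p$.

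Since $O_p(H)=1$, the group $Q$ acts by multiplications in some coordinate $y$, and (a) follows. The group $H$ normalizes $Q$ and so preserves $\{0,\infty\}$. This gives (b) after rescaling $y$. Finally, $\mu_d$ is the centralizer of $Q$ in $H$, so it and all its subgroups are normal in $A_0$. Irreducibility of $M$ gives (c).
\end{proof}

\section{The two dihedral families and the classification}\label{sec:families}

Distinct pairs $(\alpha,\beta)\in\bar k^2$ give distinct Artin--Schreier classes $\alpha y+\beta/y$ over $\bar k(y)$. We identify a pair with its class. For $c\in\bar k^\times$ put
\[
 M^+=\{(\lambda c,\lambda'c):\lambda,\lambda'\in\F_s\},
 \qquad
 M^-=\{(\lambda c,\lambda^sc):\lambda\in\F_{s^2}\}.
\]

\subsection{Explicit equations}

\begin{proposition}[Galois closures of the two families]\label{prop:families}
Let $s\geqslant5$ be a power of $p$, and put $a=c^2$ and $d=s\mp1$. Let $C^\pm$ be the Artin--Schreier cover of the $y$-line with group of classes $M^\pm$. Regard it as a cover of the $t$-line, where
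\[
 t=c^d(y^d+y^{-d}).
\]
Then $C^\pm$ is the Galois closure of $f^\pm_{s,a}$. This function is $\bar k$-indecomposable of degree $s^2$ and has the invariants in \eqref{eq:table}.
\end{proposition}

\begin{proof}
The two curves have the equations
\begin{align*}
 C^+&:\quad z_1^s-z_1=cy,\qquad z_2^s-z_2=c/y,\\
 C^-&:\quad z_1^s-z_2=cy,\qquad z_2^s-z_1=c/y.
\end{align*}
Indeed, each system has degree $s^2$ over $\bar k(y)$. Every function in $M^\pm$ equals $v^s-v$, for $v=\lambda z_1+\lambda'z_2$ or $v=\lambda^sz_1+\lambda z_2$ respectively, so all $s^2$ classes become trivial.

For $\zeta\in\mu_d$, the maps
\[
 (z_1,z_2,y)\mapsto(\zeta^{\pm1}z_1,\zeta^{\mp1}z_2,\zeta y),
 \qquad
 (z_1,z_2,y)\mapsto(z_2,z_1,1/y)
\]
generate a dihedral automorphism group $H$ of $C^\pm$ of order $2d$. Thus $C^\pm$ is Galois over the $t$-line with group $V\rtimes H$, where $V$ is dual to $M^\pm$.

Put $x=z_1z_2$. On $C^+$ put
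\[
 \beta_1=cyz_2=x(z_1^d-1),\qquad\beta_2=cz_1/y=x(z_2^d-1),
\]
and on $C^-$ put
\[
 \beta_1=cyz_1=z_1^d-x,\qquad\beta_2=cz_2/y=z_2^d-x.
\]
In both cases $\beta_1\beta_2=ax$, and multiplying the two equations of the curve gives
\[
 \beta_1+\beta_2=x^s-x-a.
\]
Hence $z_1^d+z_2^d\in\bar k(x)$, and $\bar k(C^\pm)=\bar k(x,z_1)$ has degree at most $2d$ over $\bar k(x)$. Since $H$ fixes $x$, its fixed field is $\bar k(x)$. On $C^+$ and $C^-$ respectively, we find
\begin{align*}
 t&=\frac{\beta_1^d}{z_2^d}+\frac{\beta_2^d}{z_1^d}
 =\frac{\beta_1^{s-1}(\beta_1+x)+\beta_2^{s-1}(\beta_2+x)}{x^s}=f^+_{s,a}(x),\\
 t&=\frac{\beta_1^d}{z_1^d}+\frac{\beta_2^d}{z_2^d}
 =\frac{\beta_1^{s+1}(\beta_2+x)+\beta_2^{s+1}(\beta_1+x)}{x^{s+1}}=f^-_{s,a}(x).
\end{align*}
The group $H$ acts faithfully on $M^\pm$. So $C^\pm$ is the Galois closure of this function, whose degree is $|V|=s^2$.

The module $M^-$ is irreducible because $\mu_{s+1}$ generates the field $\F_{s^2}$. The two axes of $M^+$ are irreducible under $\mu_{s-1}$. They are not isomorphic, since $-1$ is not a power of $p$ modulo $s-1$ when $s\geqslant5$. As $H$ interchanges them, $M^+$ is irreducible too. Both functions are therefore indecomposable.

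By Lemma~\ref{lem:standard}(d), the genus of $C^\pm$ equals the number of $(\alpha,\beta)\in M^\pm$ with $\alpha\beta\ne0$. This is $(s-1)^2$ or $s^2-1$. On $C^-$ the functions $z_1,z_2$ are integral over $\bar k[x]$, hence so is $t$, and $f^-_{s,a}$ is a polynomial. The only finite pole of $f^+_{s,a}$ is $0$, where its order is $s$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The three cases are disjoint by \eqref{eq:table}. Choose $N(B)\geqslant2$ so large that Propositions~\ref{prop:nonaffine} and~\ref{prop:few} apply to all $n>N(B)$. All the bounds involved are effective. Suppose that $\g(C)\geqslant2$. Then $f$ has affine monodromy, and we use the notation of Proposition~\ref{prop:few}.

Identify $M$ with the group of Artin--Schreier classes of $C\to Y$. Let $\chi\ne0$. By Proposition~\ref{prop:few}(c), the group $H_\chi$ is trivial or is generated by $y\mapsto\zeta/y$ for some $\zeta\in\mu_d$. Accordingly, $y$ or $y+\zeta/y$ is a coordinate on $Y_\chi$.

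By Lemma~\ref{lem:character}, the curve $Z_\chi$ is rational, so it is given by $z^p-z=u$ for a coordinate $u$ on $Y_\chi$. Its pullback to $Y$ is connected, so it ramifies somewhere, and it can do so only at $0$ or $\infty$. The pole of $u$ therefore lies below $0$ or $\infty$. Consequently $\chi=(\alpha,\beta)$, where
\begin{equation}\label{eq:pairs}
 \alpha\beta=0\quad\text{if }H_\chi=1,
 \qquad
 \beta/\alpha\in\mu_d\quad\text{if }H_\chi\ne1.
\end{equation}

If $H=\mu_d$, then $M$ lies in the union of the two axes and hence in one of them. This would make $C$ rational. So $H$ is dihedral, and the subgroup $M\subset\bar k^2$ is stable under
\[
 (\alpha,\beta)\mapsto(\beta,\alpha),
 \qquad
 (\alpha,\beta)\mapsto(\zeta\alpha,\zeta^{-1}\beta)\quad(\zeta\in\mu_d).
\]
Put $F=\F_p(\mu_d)$ and $W=\{\alpha:(\alpha,0)\in M\}$. The subgroup $W\oplus W$ is generated by the classes that ramify at only one point of $Y$, so it is $A_0$-stable. By irreducibility it is $M$ or $0$.

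Suppose that $M=W\oplus W$. Then $W$ is an $F$-space, and by \eqref{eq:pairs} the ratio of any two of its nonzero elements lies in $\mu_d$. Hence $W=Fc$ for some $c$, and $\mu_d=F^\times$. With $s=|F|$ we obtain $d=s-1$ and $M=M^+$.

Suppose that $W=0$. Then $M$ is the graph of an injective additive map $\tau:W'\to\bar k$, where $W'\subset\bar k$ is an $F$-space and $\tau(\zeta\alpha)=\zeta^{-1}\tau(\alpha)$. It follows that inversion on $\mu_d$ extends to an automorphism of $F$, of order two since $d>2$. Thus
\[
 F=\F_{s^2},\qquad d\mid s+1,\qquad
 \tau(\lambda\alpha)=\lambda^s\tau(\alpha)\quad(\lambda\in F).
\]
For $\alpha\ne0$ put $r(\alpha)=\tau(\alpha)/\alpha$, which lies in $\mu_d\subset F$ by \eqref{eq:pairs}. If $\alpha,\alpha'$ were linearly independent over $F$, additivity would give $r(\alpha)=r(\alpha+\alpha')=r(\alpha')$. The same would hold with $\lambda\alpha$ in place of $\alpha$, contradicting $r(\lambda\alpha)=\lambda^{s-1}r(\alpha)$ for $\lambda\notin\F_s$. So $\dim_FW'=1$. The values of $r$ then fill a coset of $\mu_{s+1}$ inside $\mu_d$. Hence $d=s+1$ and $r(c)=1$ for some $c$, which means that $M=M^-$.

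In both cases $s\geqslant5$, and Proposition~\ref{prop:families} identifies $C\to C/G$ with the Galois closure of $f^\pm_{s,c^2}$. It remains to identify the point stabilizer. The complements to $V$ in $V\rtimes\mu_d$ are conjugate by Schur--Zassenhaus. Since $\mu_d$ fixes no nonzero vector, each complement to $V$ in $G$ is the normalizer of one of them. All complements to $V$ in $G$ are therefore conjugate, and $f$ is $\bar k$-M\"obius equivalent to $f^\pm_{s,c^2}$.
\end{proof}

\section{Permutation and exceptionality}\label{sec:permutation}

From now on $k=\F_q$. We use the following results of \cite[Theorems~1 and~2, Lemma~4.1]{GTZ07}. A separable $f$ is exceptional exactly when the diagonal is the only common orbit of $A$ and $G$ on ordered pairs of sheets. An exceptional function permutes $\PP(k)$, and the converse holds for $q>4n^4$.

An exceptional function remains exceptional over $k_r$ for all $r$ prime to $[A:G]$. Hence a composite of exceptional functions is exceptional.

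\subsection{Rational points on the character curves}

\begin{lemma}\label{lem:points}
Suppose that $f$ has affine monodromy, permutes $\PP(k)$, and is not exceptional. Then for some $\chi\ne0$, the cover $Y_\chi\to\PP$ has a model over $k$ all of whose $k$-points lie over branch points of $f$.
\end{lemma}

\begin{proof}
Since $f$ is not exceptional, some $H$-orbit on $V\setminus\{0\}$ is $A_0$-stable. So some element of $A_0$ that generates $A_0/H$ fixes a nonzero vector. It then fixes a nonzero $\chi\in M$ as well.

The group $A_\chi=V\rtimes(A_0)_\chi$ satisfies $A_\chi G=A$ and $A_\chi\cap G=V\rtimes H_\chi$. Its fixed field therefore defines a model of $Y_\chi$ over $k$. Suppose that a $k$-point of this model lies over a point $t_0\in\PP(k)$ that is not a branch point. Then a Frobenius element at $t_0$ lies in $A_\chi$. Its linear part has eigenvalue $1$, so it fixes either no sheet or at least $\ell$ sheets. Thus $t_0$ does not have exactly one preimage in $\PP(k)$, a contradiction.
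\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
A nonidentity affine map fixes at most $n/2$ points and so has at most $3n/4$ cycles. Each branch point therefore contributes at least $n/4$ to the different of $f$, which has degree $2n-2$. Hence $f$ has at most seven branch points.

Suppose that $f$ is a nonexceptional permutation, and take $\chi$ as in Lemma~\ref{lem:points}. The curve $Y_\chi$ has degree less than $n$ over $\PP$, and it has genus at most one by Lemma~\ref{lem:character}. The Hasse--Weil bound gives
\[
 (\sqrt q-1)^2\leqslant|Y_\chi(k)|<7n.
\]
Since $n\geqslant2$, this forces $q<12n$. The last assertion of the theorem is Example~\ref{ex:linear}.
\end{proof}

\subsection{Forms of the dihedral families}

\begin{proposition}\label{prop:forms}
Let $q\geqslant7$, and let $f\in k(X)$ be $\bar k$-M\"obius equivalent to $f^+_{s,a}$ or $f^-_{s,a}$. If $f$ permutes $\PP(k)$, then it is exceptional.
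\end{proposition}

\begin{proof}
The subgroup $V=O_p(G)$ is normal in $A$, so $f$ has affine monodromy and $\bar k(Y)$ is normal over $k(t)$. The cover $C\to Y$ ramifies over only one point of the target line, so that point is $k$-rational.

For $f^+_{s,a}$, this point has two preimages, with different ramification indices $s$ and $s(s-1)$. Both preimages are then rational, and $f$ is not a permutation.

For $f^-_{s,a}$, suppose that $f$ is a nonexceptional permutation, and take $\chi$ and the model of $Y_\chi$ from Lemma~\ref{lem:points}. A point $y\ne0,\infty$ of $Y$ lies over a branch point of $f$ exactly when
\begin{equation}\label{eq:branch}
 y^{2(s+1)}=1.
\end{equation}
The stabilizer of $\chi=(\lambda c,\lambda^sc)$ is generated by $y\mapsto\lambda^{s-1}/y$. Rescaling $y$ by a square root of $\lambda^{s-1}$ does not affect \eqref{eq:branch}, and it makes $y+1/y$ a coordinate on $Y_\chi$. The pole of this coordinate is the only point over the rational point found above, so it is rational. Hence the model has a $k$-coordinate
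\[
 u=\alpha(y+1/y)+\beta,\qquad\alpha\in\bar k^\times,\ \beta\in\bar k.
\]

The double cover $Y\to Y_\chi$ is stable under $\operatorname{Gal}(\bar k/k)$. For odd $p$ its branch points are $\beta\pm2\alpha$, and for $p=2$ its Artin--Schreier class is $\alpha/(u-\beta)$. In either case $\alpha^2,\beta\in k$.

Suppose that $\xi\in k^\times$, or that $\xi^{q+1}=\alpha^2$. Then the point $y=\xi/\alpha$ has $u=\xi+\alpha^2/\xi+\beta\in k$, so it satisfies \eqref{eq:branch}. Thus $\xi^{2(s+1)}$ is constant on $k^\times$ and on a coset of $\mu_{q+1}$. Therefore
\[
 q-1\mid2(s+1),\qquad q+1\mid2(s+1).
\]

Modulo $q-1$, the number $s$ is congruent to a power of $p$ that is at most $q/p$. For $p=2$ this gives $q-1\leqslant q/2+1$, so $q\leqslant4$. For odd $p$ it gives $q-1\leqslant2q/p+2$, so $q\in\{3,5,9\}$. If $q=9$, then $s\equiv-1\pmod{20}$, whereas the powers of $3$ modulo $20$ are $1,3,7,9$. Hence $q\leqslant5$, a contradiction.
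\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:permutation}]
We need only show that permutation implies exceptionality. For (i), apply Theorem~\ref{thm:classification}. Fan proved that, over any finite field, a separable permutation rational function whose Galois closure has genus at most one is exceptional \cite[Theorem~1.6]{FanG1}. The two remaining cases are covered by Proposition~\ref{prop:forms}.

For (ii), write $f$ as a composite of $k_r$-indecomposable functions $f_i$. Each $f_i$ is separable and permutes $\PP(k_r)$. Its geometric monodromy group is a section of $G_f$, so $b(f_i)\leqslant B$. If $\deg f_i>N(B)$, then $f_i$ is exceptional over $k_r$ by (i). Otherwise $q^r>4(\deg f_i)^4$, and $f_i$ is again exceptional. Hence so is $f$.
\end{proof}

\section{Explicit examples: the limits of the equivalence}\label{sec:examples}

\begin{example}[The linear threshold is optimal]\label{ex:linear}
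For any $q$, let
\[
 f(X)=\frac{X^{pq}}{X^q-X+1}\in\F_q(X).
\]
This function is separable, fixes $\infty$, and agrees with $X^p$ on $\F_q$. So it permutes $\PP(\F_q)$.

The roots of $f(X)-t$ form a coset of the group $V$ of roots of the additive polynomial $X^{pq}-t(X^q-X)$, and $A_f$ acts on them by affine maps. The nonzero elements of $V$ are the roots of $X^{pq-1}-t(X^{q-1}-1)$, which is Eisenstein at $t=0$ of degree prime to $p$. The inertia group at $t=0$ thus acts on $V\setminus\{0\}$ transitively, through its tame quotient.

Since $f$ is totally ramified over $0$, the wild inertia group is transitive on the sheets. It is therefore the full group of translations. So $f$ has affine monodromy, $G_f$ is doubly transitive, and $f$ is not exceptional.

For $p=2$ we have $q=n/2$, which shows that Theorem~\ref{thm:affine} is optimal up to the constant. For $q=p$ we have $G_f\leqslant\operatorname{AGL}_2(p)$ and $b(f)<p^3$. Any threshold as in Theorem~\ref{thm:permutation}(ii) must therefore grow at least like $B^{1/3}$.
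\end{example}

\begin{example}[Solvable exceptions over $\F_2$]\label{ex:two}
Let $s=2^j$ with $j\geqslant3$ odd, and let $f=f^-_{s,1}\in\F_2[X]$. Since $3\mid s+1$, we have $D_{s+1}(1,1)=0$, and so $f(1)=1$. The point $(z_1,z_2,y)=(0,1,1)$ of $C^-$ shows that $f(0)=0$. Thus $f$ permutes $\PP(\F_2)$.

The translation $(z_1,z_2)\mapsto(z_1+1,z_2+1)$ is a nonzero element of $V$ fixed by Frobenius, so $f$ is not exceptional. These polynomials are indecomposable, with solvable monodromy and unbounded degree. Some lower bound on $q$ is therefore necessary in Theorem~\ref{thm:permutation}(i).
\end{example}

\section{Concluding remarks}

In large degree, wild ramification adds exactly two families to the solvable rational functions whose Galois closure has genus at most one. Any other infinite family of indecomposable rational functions of unbounded degree must involve simple groups of unbounded order. The same is true of any family of nonexceptional permutation rational functions over fields of unbounded size.

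Three questions are not settled here. First, the value of $N(1)$ produced by the proof is very large, and we have not listed the solvable functions of smaller degree. Second, when $b(f)$ is unbounded, Lemma~\ref{lem:character} and Theorem~\ref{thm:affine} still apply to affine monodromy, but we do not classify the functions. Third, our results do not improve the threshold $4n^4$ for alternating or symmetric monodromy of degree $n$.

\end{document}
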